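\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Th}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lemma}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Hom}{\mathcal H}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\im}{\operatorname{Im}}

\title{Existence of an ambient extension for an isotopy\\ of a compact subset of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oversteegen and Tymchatyn proved that every isotopy of a plane continuum extends to the plane. This fails for disconnected compact sets. Hoehn, Oversteegen and Tymchatyn characterized the isotopies that extend, provided the moving set remains uniformly perfect. We prove that their criterion holds for every compact set. The same construction selects, continuously, one homeomorphism in each isotopy class relative to a compact set $X$ with at least three points. It follows that the homeomorphisms isotopic to the identity relative to $X$ form a contractible group, and that the extension theorems hold over simply connected parameter spaces.

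\medskip\noindent\textbf{Keywords:} isotopy extension, planar compact set, crosscut, group of homeomorphisms
\end{abstract}

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Nous caractérisons les isotopies d'un compact quelconque $X$ de la sphère qui se prolongent à la sphère entière. Lorsque $X$ a au moins trois points, nous montrons aussi que les homéomorphismes isotopes à l'identité relativement à $X$ forment un groupe contractile.

\medskip\noindent\textbf{Mots-clés :} prolongement des isotopies, compact du plan, groupe d'homéomorphismes
\end{abstract}

\bigskip

Let $\Sp$ be the Riemann sphere with its chordal distance $d$, let $\Hom$ be the group of its orientation-preserving homeomorphisms with the uniform topology, and let $X\subset\Sp$ be a nonempty compact set. An \emph{isotopy} of $X$ is a continuous family $h=(h_t)_{t\in[0,1]}$ of embeddings of $X$ into $\Sp$, where $h_0$ is the inclusion. We put $X_t=h_t(X)$. The isotopy \emph{extends} if it is the restriction to $X$ of a path in $\Hom$ starting at the identity. A \emph{chord} of $X$ is a path $\gamma:[0,1]\to\Sp$ with two distinct ends in $X$ and with interior $\gamma(]0,1[)$ disjoint from $X$. A \emph{crosscut} is an injective chord. Here is our first theorem.

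\begin{Th}\label{Th:ext}
Let $h$ be an isotopy of an arbitrary compact set $X\subset\Sp$. The following properties are equivalent:
\begin{enumerate}
\item $h$ extends;
\item for every $\varepsilon>0$ there is $\delta>0$ such that every crosscut $\gamma$ of $X$ of diameter less than $\delta$ is the initial term of a continuous family of paths $(\gamma_t)_{t\in[0,1]}$ satisfying, for all $t$:
\begin{enumerate}
\item $\gamma_t$ is a chord of $X_t$ from $h_t(\gamma(0))$ to $h_t(\gamma(1))$;
\item $\diam\gamma_t<\varepsilon$.
\end{enumerate}
\end{enumerate}
\end{Th}

A family satisfying (a) is said to \emph{carry $\gamma$ along $h$}. Its terms need not be injective, and the families attached to different crosscuts need not be compatible. The second property is necessary because an ambient isotopy is uniformly continuous. It is not automatic: Fabel \cite{Fab} gave an isotopy of a convergent sequence that does not extend. Informally, small pieces of $X$ can hand a crosscut on to one another and drag it a long way, although each of them hardly moves. The theorem says that crosscuts account for every obstruction.

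The extension problem is classical for arcs and Jordan curves. For holomorphic motions over the disc it was solved by S\l odkowski \cite{Slo}, with no hypothesis on the set. In the topological setting the fundamental result is the following, on which we rely.

\begin{Th}[Oversteegen--Tymchatyn \cite{OT}]\label{Th:OT}
Every isotopy of a continuum in the plane, starting at the inclusion, extends to an isotopy of the plane.
\end{Th}

The criterion of Theorem~\ref{Th:ext} is due to Hoehn, Oversteegen and Tymchatyn \cite{HOT}. They proved it under the hypothesis that the sets $X_t$ are uniformly perfect, with a constant independent of $t$, and deduced that every isotopy extends when the diameters of the components of $X$ are bounded away from zero. Uniform perfectness excludes isolated points and many Cantor sets. To our knowledge the general case had remained open.

\begin{Rem}
For an isotopy of a compact subset $X$ of the plane, apply Theorem~\ref{Th:ext} to $X\cup\{\infty\}$, keeping $\infty$ fixed. This gives the same criterion for extension to the plane.
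\end{Rem}

Our construction also yields canonical extensions. For $G,G'\in\Hom$, write $G\sim G'$ if $G$ and $G'$ coincide on $X$ and are isotopic relative to each \emph{finite} subset of $X$.

\begin{Th}\label{Th:canon}
If $X$ has at least three points, there is a continuous map $G\mapsto G^\sharp$ from $\Hom$ to itself, with $\id^\sharp=\id$, such that:
\begin{enumerate}
\item $G^\sharp$ is isotopic to $G$ relative to $X$;
\item $G\sim G'$ implies $G^\sharp=G'^\sharp$.
\end{enumerate}
\end{Th}

In particular, $G\sim G'$ implies that $G$ and $G'$ are isotopic relative to $X$. This consequence is not new: it follows from the work of Jaulent \cite{Jau} and of Béguin, Crovisier and Le Roux \cite{BCL}, who treat all surfaces, whereas we only treat the sphere. What is gained is the continuity. The quasiconformal model for Theorem~\ref{Th:canon} is due to Earle and McMullen \cite{EM}. We draw three corollaries.

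\begin{Cor}\label{Cor:contr}
If $X$ has at least three points, the group $\Hom_0(X)$ of homeomorphisms isotopic to the identity relative to $X$ is contractible.
\end{Cor}

\begin{proof}
By Theorem~\ref{Th:canon}, the map $G\mapsto(G^\sharp)^{-1}\circ G$ is a retraction of $\Hom$ onto $\Hom_0(X)$. Restrict it to the subgroup of $\Hom$ fixing three given points of $X$. This subgroup contains $\Hom_0(X)$, and it is contractible by Kneser's theorem \cite{Kne} that $\Hom$ deformation retracts onto $\mathrm{SO}(3)$.
\end{proof}

For finite sets and polyhedra, statements of this kind are due to Hamstrom \cite{Ham} and Yagasaki \cite{Yag}.

Now let $(P,p_0)$ be a pointed metrizable space that is simply connected and locally path-connected. A \emph{motion} of $X$ over $P$ is a continuous family $(h_p)_{p\in P}$ of embeddings of $X$ into $\Sp$, where $h_{p_0}$ is the inclusion.

\begin{Cor}\label{Cor:param}
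If $X$ has at least three points, a motion of $X$ over $P$ extends to a motion of $\Sp$ if and only if its restriction to each path starting at $p_0$ satisfies the criterion of Theorem~\ref{Th:ext}. This is always the case if $X$ has finitely many components.
\end{Cor}

\begin{proof}
Necessity is clear. Conversely, let $c$ be a path from $p_0$ to $p$ and let $(G_t)$ extend $(h_{c(t)})$. For finite $Y\subset X$, restriction to $Y$ is a fibration $\Hom\to\Emb(Y,\Sp)$. Since $P$ is simply connected, the isotopy class of $G_1$ relative to $Y$ depends only on $p$. Hence $E_p=G_1^\sharp$ depends only on $p$. It extends $h_p$, and $E_{p_0}=\id$. As $E_{c(t)}=G_t^\sharp$, the map $E$ is continuous along paths, hence continuous (\S\ref{ssec:not}). The last assertion follows from Lemma~\ref{Le:fin}.
\end{proof}

\begin{Cor}\label{Cor:emb}
Let $X$ be a continuum with more than one point. Restriction to $X$ is a Serre fibration and a weak homotopy equivalence from $\Hom$ onto the path component of the inclusion in $\Emb(X,\Sp)$. This component thus has the weak homotopy type of $\mathrm{SO}(3)$.
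\end{Cor}

The guiding idea comes from Jaulent's construction of maximal unlinked sets \cite[Lemme~2.10 and Proposition~3.1]{Jau}. Homotopy in the complement of a closed set is decided by its finite subsets. For these, everything can be realized by an ambient isotopy, and one passes to the limit along an increasing sequence in the universal coverings. Jaulent applies this to loops in the complement of a set of fixed points. We apply it to chords of a moving set, in order to show that crosscuts carried independently of one another become disjoint once they are pulled tight. We can then join the components of $X$ by a sequence of moving arcs and return to the connected case. The use of hyperbolic geodesics as moving crosscuts is taken from \cite{OT,HOT}.

\bigskip

Section~\ref{sec:gen} collects classical facts and defines the geodesic of a chord. In Section~\ref{sec:pres} we prove the two theorems and Corollary~\ref{Cor:emb}, assuming the following:
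\begin{enumerate}
\item the possibility of extending an isotopy over a sequence of geodesic crosscuts, which are determined by the finite subsets of $X$ (Propositions~\ref{Prop:move} and~\ref{Prop:det}). This is the main step, and it occupies Section~\ref{sec:lim};
\item the existence of canonical extensions for a continuum (Proposition~\ref{Prop:flat}), which is proved in Section~\ref{sec:cont}.
\end{enumerate}

\section{Generalities}\label{sec:gen}

\subsection{Notation}\label{ssec:not}

\paragraph{Convergence.} Compact sets converge in the Hausdorff distance, and paths converge uniformly. We write $\Emb(X,\Sp)$ for the space of embeddings of $X$ with the uniform topology. In the unit disc $\D$, diameters are Euclidean and geodesics are hyperbolic.

\paragraph{Continuity along paths.} Let $P$ be metrizable, path-connected and locally path-connected, and let $p_0\in P$. Every sequence converging to a point $p$ has a subsequence of the form $c(t_n)$, where $c$ is a path from $p_0$ to $p$ and $t_n\to1$. So a map from $P$ to a metric space is continuous as soon as it is continuous along each path starting at $p_0$. This applies to $P=\Hom$, which is path-connected \cite{Kne} and locally contractible \cite{EK}.

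\paragraph{Normal parametrization of an arc.} We use a device of Whitney. For a nonempty compact set $A$, let $w(A)$ be the integral of $d(\cdot,A)$ over $\Sp$. The function $w$ is continuous, and $w(A)>w(B)$ when $A\subsetneq B$. Thus an injective path $\alpha$ has exactly one increasing reparametrization by $[0,1]$ for which $s\mapsto w(\alpha([0,s]))$ is affine. We call it \emph{normal}. It depends only on the oriented image of $\alpha$. If injective paths $\alpha_n$ converge to an injective path $\alpha$, the strictly monotone functions $w(\alpha_n([0,s]))$ converge uniformly to $w(\alpha([0,s]))$. Hence the normal parametrizations converge too.

\subsection{Sets with finitely many components}

\begin{Lemma}\label{Le:fin}
If $X$ has finitely many components, every isotopy of $X$ extends.
\end{Lemma}

\begin{proof}
Suppose first that $X$ is connected and $X\neq\Sp$. Then no $X_t$ equals $\Sp$. Cut $[0,1]$ into intervals on each of which the sets $X_t$ avoid a common point. Apply Theorem~\ref{Th:OT} on each interval and compose the extensions.

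In general, let $(G^i_t)$ extend the isotopy of the component $X^i$. By compactness, there are open neighbourhoods $U^i$ of the $X^i$ such that, for each $t$, the sets $G^i_t(U^i)$ are pairwise disjoint. So $h$ extends to an isotopy of an open neighbourhood of $X$. By Edwards and Kirby \cite[Corollary~1.2]{EK}, an isotopy of a compact set with this property is covered by an ambient isotopy.
\end{proof}

\subsection{Universal coverings}

Assume that $X$ has at least three points. For $z\notin X$, let $\pi_{X,z}$ be the holomorphic universal covering, defined on $\D$, of the component of $\Sp\setminus X$ containing $z$, with $\pi_{X,z}(0)=z$. It is unique up to a rotation of $\D$.

If $X_n\to X$ and $z_n\to z\notin X$, the corresponding pointed domains converge in the sense of Carathéodory. By Hejhal's theorem \cite{Hej}, the rotations can be chosen so that $\pi_{X_n,z_n}\to\pi_{X,z}$ locally uniformly. We always make such a choice. Since the limit is locally injective, local inverse branches converge as well. Consequently, if paths through $z_n$ converge to a compact path through $z$ in $\Sp\setminus X$, their lifts through $0$ converge.

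We use two standard estimates of harmonic measure \cite[Chapter~III]{GM}, stated in terms of Brownian motion.
\begin{itemize}
\item[(B1)] For every $\eta>0$ there is $c>0$ such that any continuum $K\subset\D$ with $\diam K\geq\eta$ is hit from $0$, before $\partial\D$, with probability at least $c$.
\item[(B2)] Let $X$ be a continuum with more than one point, and let $U$ be a neighbourhood of $x\in X$. The probability of hitting $X$ from $z$ before leaving $U$ tends to $1$ as $z\to x$.
\end{itemize}

The next lemma is a form of Koebe's lemma, in the spirit of Lehto and Virtanen \cite{LV}. It needs only three omitted values, and no thickness of $X$.

\begin{Lemma}\label{Le:Koebe}
Let $X_n\to X$, and let $\pi_n:\D\to\Sp\setminus X_n$ be holomorphic. Let $K_n\subset\D$ be path-connected sets with diameters bounded away from zero. If the closures of the sets $\pi_n(K_n)$ converge to a single point $x\in X$, then $\pi_n(0)\to x$.
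\end{Lemma}

\begin{proof}
We may replace each $K_n$ by a compact path in it, of diameter at least some fixed $\eta>0$. Choose three points of $X_n$ converging to $x$ and to two other distinct points of $X$. After composing with a convergent sequence of Möbius maps, we may assume that $\pi_n$ omits $0,1,\infty$ and that $x=0$.

Let $\lambda$ be the modular covering of $\C\setminus\{0,1\}$ by the upper half-plane, with $\lambda(\tau)\to0$ as $\im\tau\to\infty$. For large $M$, the set $U_M=\lambda(\{\im\tau>M\})$ is a punctured neighbourhood of $0$, and $\{\im\tau>M\}$ is a component of its preimage. These neighbourhoods shrink to $0$ as $M\to\infty$.

Fix a large $M$. For large $n$ we have $\pi_n(K_n)\subset U_M$, so $\pi_n$ has a lift $f_n$ through $\lambda$ with $\im f_n>M$ on $K_n$. The function $\im f_n$ is positive and harmonic, so (B1) gives $\im f_n(0)\geq cM$. Since $c$ depends only on $\eta$ and $M$ is arbitrary, $\pi_n(0)\to0$.
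\end{proof}

\subsection{The geodesic of a chord}

Let $\gamma$ be a chord of $X$ and put $\pi=\pi_{X,\gamma(1/2)}$. Let $\hat\gamma:\,]0,1[\,\to\D$ be the lift of $\gamma$ with $\hat\gamma(1/2)=0$. The diameter of $\hat\gamma([s,1[)$ tends to $0$ as $s\to1$, since otherwise Lemma~\ref{Le:Koebe} would give $\pi(0)=\gamma(1)$. The same holds at the other end. So $\hat\gamma$ extends continuously to $[0,1]$. Its ends $\zeta^-=\hat\gamma(0)$ and $\zeta^+=\hat\gamma(1)$ lie on $\partial\D$, because $\pi$ omits $X$.

\begin{Lemma}\label{Le:ends}
Let $X_n\to X$, and let chords $\gamma_n$ of $X_n$ converge to a chord $\gamma$ of $X$. Define $\pi_n$, $\hat\gamma_n$, $\zeta_n^\pm$ as above.
\begin{enumerate}
\item We have $\zeta_n^\pm\to\zeta^\pm$.
\item If $|u_n|\to1$ and $u_n\in\D$ stays at bounded hyperbolic distance from the radius $[0,\zeta_n^+[$, then $\pi_n(u_n)\to\gamma(1)$. The analogous statement holds for $\zeta_n^-$ and $\gamma(0)$.
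\end{enumerate}
\end{Lemma}

\begin{proof}
1. The lifts converge on compact subsets of $]0,1[$. For each $\eta>0$ there is $s<1$ such that $\diam\hat\gamma_n([s,1[)<\eta$ for all large $n$. Indeed, otherwise Lemma~\ref{Le:Koebe} would give $\pi_n(0)\to\gamma(1)$ along a subsequence. Hence $\zeta_n^+\to\zeta^+$, and likewise $\zeta^-_n\to\zeta^-$.

2. Let $m_n$ be an automorphism of $\D$ sending $u_n$ to $0$. The geodesic ray from $m_n(0)$ to $m_n(\zeta_n^+)$ meets a fixed compact subset of $\D$. So its two ends are at Euclidean distance at least some $\eta>0$.

Fix $s<1$. The point $m_n(\hat\gamma_n(s))$ is at bounded hyperbolic distance from $m_n(0)$, and $|m_n(0)|\to1$. So the Euclidean distance between these two points tends to $0$. Therefore $m_n(\hat\gamma_n([s,1[))$ has diameter at least $\eta/2$ for large $n$. Let $s=s_n$ tend to $1$ slowly enough for this bound to persist, and apply Lemma~\ref{Le:Koebe} to $\pi_n\circ m_n^{-1}$.
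\end{proof}

Applied to constant sequences, the lemma shows that $\pi$ has the radial limits $\gamma(0)$ at $\zeta^-$ and $\gamma(1)$ at $\zeta^+$. In particular $\zeta^-\neq\zeta^+$. Let $g:\mathbb R\to\D$ be the geodesic from $\zeta^-$ to $\zeta^+$, parametrized by arc length from its point closest to $0$. By the lemma again, $\pi\circ g$ extends continuously to $[-\infty,+\infty]$, with the same ends as $\gamma$.

\begin{Def}
The path $\gamma^*=\pi\circ g$ is the \emph{geodesic of $\gamma$ relative to $X$}. Up to its interval of definition, it is a chord of $X$.
\end{Def}

\begin{Prop}\label{Prop:conv}
Let $X_n\to X$, and let $\gamma_n$ be a chord of $X_n$, with geodesic $\gamma_n^*$ relative to $X_n$.
\begin{enumerate}
\item If $\gamma_n$ converges to a chord $\gamma$ of $X$, then $\gamma_n^*\to\gamma^*$ uniformly on $[-\infty,+\infty]$, and in the $C^1$ topology on compact subsets of $\mathbb R$.
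\item If $\gamma_n$ converges to a constant path, then $\gamma_n^*$ converges to the same constant.
\end{enumerate}
\end{Prop}

\begin{proof}
1. By Lemma~\ref{Le:ends}(1), the geodesics $g_n$ converge to $g$. With $\pi_n\to\pi$, this gives the convergence on compact sets. If $\tau_n\to+\infty$, then $g_n(\tau_n)$ stays at bounded hyperbolic distance from $[0,\zeta_n^+[$, because $g_n(0)$ stays in a compact set. Lemma~\ref{Le:ends}(2) then gives $\gamma_n^*(\tau_n)\to\gamma(1)$. The other end is treated in the same way.

2. The constant $x$ belongs to $X$. Let $u_n$ be any point of $g_n$, and let $m_n$ be an automorphism of $\D$ sending it to $0$. The ends of $m_n\circ\hat\gamma_n$ are antipodal, so this path has diameter $2$. Lemma~\ref{Le:Koebe}, applied to $\pi_n\circ m_n^{-1}$, gives $\pi_n(u_n)\to x$.
\end{proof}

\begin{Rem}\label{Rem:finite}
When the set is a finite set $Y$ with at least three points, we recover the usual geodesic arcs of the cusped surface $\Sp\setminus Y$ (see \cite[Chapter~1]{FM}). We shall use two of their properties. Chords that are homotopic through chords of $Y$ have the same geodesic, up to a shift of the parameter. The geodesics of crosscuts with disjoint interiors cross neither themselves nor each other.
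\end{Rem}

\section{Presentation of the proofs}\label{sec:pres}

If $X$ has at most two points, Theorem~\ref{Th:ext} follows from Lemma~\ref{Le:fin}. If $X=\Sp$, both theorems are obvious. From now on we assume that $X$ has at least three points and, after a rotation of the sphere, that $X\subset\C$.

\subsection{Skeletons}

Call a pair $\{x,y\}$ of distinct points of $X$ \emph{free} if no $z\in X$ satisfies both $|z-x|<|x-y|$ and $|z-y|<|x-y|$. This is the relative neighbourhood condition of Toussaint \cite{Tou}.

Fix $\delta>0$ and put $r_j=2^{-j}\delta$. For each $j\geq0$, consider the free pairs with $r_{j+1}\leq|x-y|<r_j$. Since $X$ is bounded, we can select finitely many of them so that each such pair $\{x,y\}$ has a selected pair $\{x',y'\}$ with $|x-x'|<r_{j+1}$ and $|y-y'|<r_{j+1}$.

\begin{Def}
The straight segments joining the selected pairs, each with an arbitrary orientation, form a \emph{$\delta$-skeleton} $(\sigma^k)$ of $X$.
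\end{Def}

A skeleton is finite or countable. Its segments have distinct pairs of ends, and their lengths are less than $\delta$ and tend to $0$. For a finite skeleton, conditions involving $k\to\infty$ are void.

\begin{Lemma}\label{Le:skel}
\begin{enumerate}
\item The segments $\sigma^k$ are crosscuts of $X$ with pairwise disjoint interiors.
\item For each $k$, let $q^k$ be a path with the same ends as $\sigma^k$, and assume that $\diam q^k\to0$. Then $X^+=X\cup\bigcup_kq^k$ is compact and has finitely many components. It is connected if $\delta$ exceeds the Euclidean diameter of $X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. By freeness, no interior point of a segment belongs to $X$. So if the interiors of two segments $[x,y]$ and $[x',y']$ meet, they do so transversally, and the segments are the diagonals of a convex quadrilateral. One of its angles is at least $\pi/2$, say the angle at $x'$. Then $|x'-x|$ and $|x'-y|$ are both less than $|x-y|$, which contradicts freeness.

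2. The set $X^+$ is compact because the paths $q^k$ meet $X$ and their diameters tend to $0$. Suppose that $X^+$ is the disjoint union of two nonempty compact sets $A$ and $B$. Each $q^k$ lies in one of them, so both meet $X$. Choose $x\in A\cap X$ and $y\in B\cap X$ minimizing $\rho=|x-y|$. This pair is free, since each point of $X$ is at distance at least $\rho$ from $x$ or from $y$.

If $\rho<\delta$, choose $j$ with $r_{j+1}\leq\rho<r_j$. There is a selected pair with $|x-x'|<\rho$ and $|y-y'|<\rho$. Then $x'\in A$ and $y'\in B$, although some $q^k$ joins these points. This is absurd, so $\rho\geq\delta$.

In a compact space, points that no such partition separates lie in the same component. So points of $X$ at Euclidean distance less than $\delta$ lie in the same component of $X^+$. As every component meets $X$, both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{Th:ext}}

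The following statement is proved in Section~\ref{sec:lim}.

\begin{Prop}\label{Prop:move}
Let $h$ be an isotopy of $X$ and let $(\sigma^k)$ be a skeleton. Suppose that each $\sigma^k$ is carried along $h$ by a family $(\sigma^k_t)$, and that $\sup_t\diam\sigma^k_t\to0$ as $k\to\infty$. Then:
\begin{enumerate}
\item for each $t$, the geodesics of the chords $\sigma^k_t$ relative to $X_t$ are injective and have pairwise disjoint interiors;
\item their normal parametrizations $q^k_t$ satisfy $\sup_t\diam q^k_t\to0$;
\item the formulas
\[
h^+_t(x)=h_t(x)\quad(x\in X),\qquad\qquad h^+_t\bigl(q^k_0(s)\bigr)=q^k_t(s)\quad(s\in[0,1])
\]
define an isotopy $h^+$ of the compact set $X^+=X\cup\bigcup_kq_0^k$.
\end{enumerate}
\end{Prop}

The set $X^+$ depends only on $X$ and on the skeleton.

\begin{proof}[Proof of Theorem \ref{Th:ext}]
We have already seen that the second property is necessary. Assume that it holds. Choose $\delta$ so small that every straight crosscut of length less than $\delta$ can be carried along $h$, and take a $\delta$-skeleton. Since $\diam\sigma^k\to0$, the second property lets us choose the carrying families so that $\sup_t\diam\sigma^k_t\to0$.

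Proposition~\ref{Prop:move} extends $h$ to an isotopy $h^+$ of $X^+$. This set has finitely many components by Lemma~\ref{Le:skel}, so $h^+$ extends by Lemma~\ref{Le:fin}.
\end{proof}

\subsection{Proof of Theorem \ref{Th:canon}}

We need two more statements, proved in Sections~\ref{sec:lim} and~\ref{sec:cont} respectively.

\begin{Prop}\label{Prop:det}
If $G\sim G'$ and $\gamma$ is a chord of $X$, the geodesics of $G\circ\gamma$ and $G'\circ\gamma$ relative to $G(X)$ have the same image.
\end{Prop}

\begin{Prop}\label{Prop:flat}
Let $Z\subset\Sp$ be a continuum with more than one point. There is a continuous map $H\mapsto H^\flat$ from $\Hom$ to itself, with $\id^\flat=\id$, such that $H^\flat$ coincides with $H$ on $Z$ and depends only on the restriction $H_{|Z}$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{Th:canon}]
Take a $\delta$-skeleton with $\delta$ larger than the Euclidean diameter of $X$. Given $G\in\Hom$, choose a path $(G_t)$ from the identity to $G$. Proposition~\ref{Prop:move} applies to $h_t=G_{t|X}$ and $\sigma^k_t=G_t\circ\sigma^k$. It gives an isotopy $h^+$ of $X^+$, which is a continuum by Lemma~\ref{Le:skel}.

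The embedding $h^+_1$ is determined by $G_{|X}$ and by the images of the geodesics of the chords $G\circ\sigma^k$. By Proposition~\ref{Prop:det}, it depends only on the class of $G$ for $\sim$. Denote it by $G^+$. We then have $h_t^+=G_t^+$ for all $t$, and $\id^+$ is the inclusion.

By Lemma~\ref{Le:fin}, $h^+$ is the restriction of a path $(H_t)$ in $\Hom$. Apply Proposition~\ref{Prop:flat} to $Z=X^+$ and put
\[
G^\sharp=H_1^\flat .
\]
This homeomorphism depends only on $H_{1|X^+}=G^+$. So it is well defined, it satisfies the second assertion, and $\id^\sharp=\id$. Since $G_t^\sharp=H_t^\flat$, the map $\sharp$ is continuous along paths, hence continuous.

Finally, $G_t^\sharp$ and $G_t$ coincide on $X$. Hence $t\mapsto G^\sharp\circ(G_t^\sharp)^{-1}\circ G_t$ is an isotopy from $G^\sharp$ to $G$ relative to $X$.
\end{proof}

\subsection{Embeddings of a continuum}

\begin{proof}[Proof of Corollary \ref{Cor:emb}]
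Restriction maps $\Hom$ onto the path component of the inclusion, by Lemma~\ref{Le:fin}. Let $(f_{s,t})$ be a continuous family in this component, indexed by $[0,1]^m\times[0,1]$, and let $(G_s)$ be a continuous family in $\Hom$ extending $(f_{s,0})$. By Corollary~\ref{Cor:param}, the motion $f_{s,t}\circ f_{0,0}^{-1}$ of the continuum $f_{0,0}(X)$ extends to a motion $E_{s,t}$ of the sphere. Then $E_{s,t}\circ E_{s,0}^{-1}\circ G_s$ extends $f_{s,t}$ and equals $G_s$ for $t=0$. So restriction is a Serre fibration.

Let $K\in\Hom$ fix $X$ pointwise, and let $(K_t)$ be a path from the identity to $K$. Proposition~\ref{Prop:flat}, applied to $Z=X$, gives $K^\flat=\id$. Thus $(K_t^\flat)^{-1}\circ K_t$ is an isotopy from the identity to $K$ relative to $X$. The fibre is therefore $\Hom_0(X)$, which is contractible by Corollary~\ref{Cor:contr}.
\end{proof}

\section{Passing to the limit along finite subsets}\label{sec:lim}

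We now prove Propositions~\ref{Prop:det} and~\ref{Prop:move}. Both rest on the following approximation.

\begin{Lemma}\label{Le:approx}
Let $\gamma$ be a chord of $X$. Let $(Y_n)$ be an increasing sequence of finite subsets of $X$ with dense union, each having at least three points and containing the ends of $\gamma$. Then the geodesic of $\gamma$ relative to $Y_n$ converges to its geodesic relative to $X$, uniformly, and in the $C^1$ topology on compact subsets of $\mathbb R$.
\end{Lemma}

\begin{proof}
The path $\gamma$ is a chord of each $Y_n$, and $Y_n\to X$. Apply Proposition~\ref{Prop:conv}(1) with $\gamma_n=\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:det}]
Take $(Y_n)$ as in the lemma. An isotopy from $G$ to $G'$ relative to $Y_n$ gives a homotopy from $G\circ\gamma$ to $G'\circ\gamma$ through chords of $G(Y_n)$. By Remark~\ref{Rem:finite}, the geodesics of these two chords relative to $G(Y_n)$ have the same image. By Lemma~\ref{Le:approx}, applied to $G(X)$, this image converges to the image of each of the two geodesics relative to $G(X)$.
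\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:move}]
\textbf{The geodesics are injective and disjoint.} Fix $t$ and two indices $k,l$, possibly equal. Let $\alpha$ and $\beta$ be the geodesics of $\sigma_t^k$ and $\sigma_t^l$ relative to $X_t$. Suppose that $\alpha(\tau)=\beta(\tau')$ for some real numbers $\tau,\tau'$, with $\tau\neq\tau'$ if $k=l$. We distinguish two cases.

Assume first that the two tangent lines coincide. By uniqueness of geodesics, either $\alpha(\tau+u)=\beta(\tau'+u)$ for all $u$, or $\alpha(\tau+u)=\beta(\tau'-u)$ for all $u$.
\begin{itemize}
\item If $k\neq l$, the two chords then have the same pair of ends. This is excluded by the definition of a skeleton and the injectivity of $h_t$.
\item If $k=l$, then either $\alpha$ is periodic or its two ends coincide. Both are impossible for a chord.
\end{itemize}

Assume now that the intersection is transverse. By the $C^1$ convergence in Lemma~\ref{Le:approx}, applied to $X_t$, the crossing persists for the geodesics of $\sigma^k_t$ and $\sigma^l_t$ relative to $h_t(Y)$. Here $Y$ is a suitable finite subset of $X$, with at least three points, containing the ends of $\sigma^k$ and $\sigma^l$.

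The isotopy of the finite set $Y$ extends to a path $(F_s)$ in $\Hom$. The family
\[
s\longmapsto F_t\circ F_s^{-1}\circ\sigma^k_s,\qquad s\in[0,t],
\]
is a homotopy from $F_t\circ\sigma^k$ to $\sigma^k_t$ through chords of $h_t(Y)$, and likewise for $l$. By Lemma~\ref{Le:skel}, the paths $F_t\circ\sigma^k$ and $F_t\circ\sigma^l$ are crosscuts, with disjoint interiors if $k\neq l$. Remark~\ref{Rem:finite} shows that their geodesics have no crossing, a contradiction. This proves the first assertion.

\medskip
\textbf{The geodesics are uniformly small.} If the second assertion failed, there would be sequences $k_n\to\infty$ and $t_n\to t$ such that $\diam q^{k_n}_{t_n}$ stays away from $0$. After extraction, the chords $\sigma^{k_n}_{t_n}$ converge to a constant path. Since $X_{t_n}\to X_t$, this contradicts Proposition~\ref{Prop:conv}(2).

\medskip
\textbf{The family $h^+$ is an isotopy.} The set $X^+$ is compact by Lemma~\ref{Le:skel}. The interior of $q^k_t$ avoids $X_t$, and its ends are the images under $h_t$ of the ends of $q_0^k$. Together with the first assertion, this shows that each $h_t^+$ is well defined and injective. Clearly $h_0^+$ is the inclusion.

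For fixed $k$, the path $q^k_t$ depends continuously on $t$, by Proposition~\ref{Prop:conv}(1) and the continuity of normal parametrizations. So $h^+$ is continuous on $[0,1]\times X$ and on each of the compact sets $[0,1]\times q^k_0([0,1])$.

It remains to consider a sequence $(t_n,z_n)\to(t,z)$ with $z_n$ on $q_0^{k_n}$ and $k_n\to\infty$. Let $x_n\in X$ be an end of $q_0^{k_n}$. By the second assertion,
\[
d(z_n,x_n)\to0\qquad\text{and}\qquad d\bigl(h^+_{t_n}(z_n),h_{t_n}(x_n)\bigr)\to0 .
\]
Hence $z\in X$ and $h^+_{t_n}(z_n)\to h_t(z)$, as required.
\end{proof}

\section{Canonical extensions for a continuum}\label{sec:cont}

This section is devoted to Proposition~\ref{Prop:flat}. We assume $Z\neq\Sp$, the other case being trivial, and use the classical boundary theory of conformal maps \cite{Pom}.

Each component $\Omega$ of $\Sp\setminus Z$ is the image of a Riemann map $\psi:\D\to\Omega$. This map has a radial limit $\psi(\zeta)$ at almost every $\zeta\in\partial\D$, and each value is attained on a null set only. If a path in $\D$ ends at $\zeta\in\partial\D$ and $\psi$ has a limit along it, this limit is the radial limit. Let $H\in\Hom$ and let $\psi':\D\to H(\Omega)$ be a Riemann map. Then $\psi'^{-1}\circ H\circ\psi$ extends to a homeomorphism of the closed disc. We call its restriction $\varphi$ to $\partial\D$ the \emph{boundary map} of $H$. It preserves orientation.

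\begin{Lemma}\label{Le:prime}
If $K\in\Hom$ fixes $Z$ pointwise, then $K$ preserves each component $\Omega$ of $\Sp\setminus Z$, and its boundary map, computed with $\psi'=\psi$, is the identity.
\end{Lemma}

\begin{proof}
If $K(\Omega)\neq\Omega$, then $\Omega$ contains no fixed point, so it is a component of the complement of the fixed point set of $K$. Brown and Kister \cite{BK} proved that an orientation-preserving homeomorphism leaves every such component invariant. Hence $K(\Omega)=\Omega$.

Let $R\subset\partial\D$ be the set where $\psi$ has a radial limit. Since $K$ fixes $Z$, every $\zeta\in R$ satisfies $\varphi(\zeta)\in R$ and $\psi(\varphi(\zeta))=\psi(\zeta)$. Suppose that $\varphi(\zeta)\neq\zeta$ for some $\zeta\in R$, and put $x=\psi(\zeta)$. The images of the radii ending at $\zeta$ and $\varphi(\zeta)$ form, together with $x$, a Jordan curve $J$ that meets $Z$ only at $x$. The two open sectors between these radii are sent into different components of $\Sp\setminus J$.

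Let $I$ be the closed arc running positively from $\zeta$ to $\varphi(\zeta)$. For $\xi\in R$ with $\psi(\xi)\neq x$, the side of $J$ containing $\psi(\xi)$ determines whether $\xi\in I$. For such $\xi$, it follows that $\xi\in I$ implies $\varphi(\xi)\in I$. These points are dense, so $\varphi(I)\subset I$. But $\varphi$ preserves orientation and sends the initial point of $I$ to its terminal point, which is a contradiction. Thus $\varphi$ fixes the dense set $R$, and it is the identity.
\end{proof}

Douady and Earle \cite{DE} extend every orientation-preserving homeomorphism $\varphi$ of $\partial\D$ to a homeomorphism $B(\varphi)$ of the closed disc, with the following properties:
\begin{itemize}
\item $B$ is continuous for the uniform topologies, and $B(\id)=\id$;
\item $B(a\circ\varphi\circ b)=a\circ B(\varphi)\circ b$ for all conformal automorphisms $a,b$ of $\D$;
\item $B(\varphi)(0)=0$ if and only if $\int_{\partial\D}\varphi(\zeta)\,|d\zeta|=0$.
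\end{itemize}

\begin{proof}[Proof of Proposition \ref{Prop:flat}]
Define $H^\flat=H$ on $Z$, and
\[
H^\flat=\psi'\circ B(\varphi)\circ\psi^{-1}
\]
on each component $\Omega$ of $\Sp\setminus Z$, where $\varphi$ is the boundary map of $H$. This does not depend on the choice of the Riemann maps. The map $H^\flat$ is a bijection of $\Sp$ that preserves orientation on each $\Omega$, and $\id^\flat=\id$. If $H$ and $H'$ coincide on $Z$, then Lemma~\ref{Le:prime}, applied to $H^{-1}\circ H'$, gives $H^\flat=H'^\flat$.

We claim that if $H_n\to H$ in $\Hom$ and $z_n\to z$, then $H_n^\flat(z_n)\to H^\flat(z)$. The claim implies both that $H^\flat\in\Hom$ and that $H\mapsto H^\flat$ is continuous.

\medskip
\textbf{First case: $z$ lies in a component $\Omega$.} Fix $\psi:\D\to\Omega$. Choose Riemann maps $\psi_n'$ of $H_n(\Omega)$ with $\psi_n'(0)=H_n(\psi(0))$, converging to a Riemann map $\psi'$ of $H(\Omega)$. Let $\varphi_n$ and $\varphi$ be the corresponding boundary maps.

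Let $\zeta$ and $\xi$ be two points at which $\psi$ has distinct radial limits. The images of the two radii form a chord $\gamma$ of $Z$ with $\gamma(1/2)=\psi(0)$. Lemma~\ref{Le:ends}(1), applied to the chords $H_n\circ\gamma$, gives $\varphi_n(\zeta)\to\varphi(\zeta)$. This holds for a dense set of $\zeta$. As the maps involved are orientation-preserving homeomorphisms of the circle, $\varphi_n\to\varphi$ uniformly. The claim follows from the continuity of $B$.

\medskip
\textbf{Second case: $z\in Z$.} We may assume that $z_n\notin Z$. Let $\Omega_n$ be the component containing $z_n$. Choose Riemann maps $\psi_n$ of $\Omega_n$ and $\psi_n'$ of $H_n(\Omega_n)$ with
\[
\psi_n(0)=z_n\qquad\text{and}\qquad\psi_n'(0)=H_n^\flat(z_n).
\]
The boundary map $\varphi_n$ then satisfies $B(\varphi_n)(0)=0$, so it has mean zero.

By (B2) and conformal invariance, there are radii $\rho_n\to0$ and sets $A_n\subset\partial\D$, of normalized measure tending to $1$, with the following property. Each point of $A_n$ is the end of a path in $\D$, starting at $0$, whose image under $\psi_n$ stays within $\rho_n$ of $z$.

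For large $n$, there are $\zeta_n,\xi_n\in A_n$ with $|\varphi_n(\zeta_n)-\varphi_n(\xi_n)|\geq1/2$. Indeed, otherwise $\varphi_n$ would be within $1/2$ of a fixed unit vector on all of $A_n$, and its mean could not vanish. Let $L_n\subset\D$ be the union of the two paths ending at $\zeta_n$ and $\xi_n$, and put
\[
K_n=\psi_n'^{-1}\circ H_n\circ\psi_n(L_n).
\]
This set is path-connected and has diameter at least $1/2$. Its image $\psi_n'(K_n)=H_n(\psi_n(L_n))$ shrinks to the point $H(z)\in H(Z)$. Since $\psi_n'$ omits $H_n(Z)$ and $H_n(Z)\to H(Z)$, Lemma~\ref{Le:Koebe} gives
\[
H_n^\flat(z_n)=\psi_n'(0)\longrightarrow H(z)=H^\flat(z).\qedhere
\]
\end{proof}

\begin{thebibliography}{HOT}

\bibitem[BCL]{BCL} F. Béguin, S. Crovisier and F. Le Roux, Fixed point sets of isotopies on surfaces, \emph{J. Eur. Math. Soc.} 22 (2020).

\bibitem[BK]{BK} M. Brown and J. M. Kister, Invariance of complementary domains of a fixed point set, \emph{Proc. Amer. Math. Soc.} 91 (1984).

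\bibitem[DE]{DE} A. Douady and C. J. Earle, Conformally natural extension of homeomorphisms of the circle, \emph{Acta Math.} 157 (1986).

\bibitem[EM]{EM} C. J. Earle and C. McMullen, Quasiconformal isotopies, in \emph{Holomorphic Functions and Moduli I}, Springer, 1988.

\bibitem[EK]{EK} R. D. Edwards and R. C. Kirby, Deformations of spaces of imbeddings, \emph{Ann. of Math.} 93 (1971).

\bibitem[Fa]{Fab} P. Fabel, Completing Artin's braid group on infinitely many strands, \emph{J. Knot Theory Ramifications} 14 (2005).

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem[GM]{GM} J. B. Garnett and D. E. Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem[Ha]{Ham} M.-E. Hamstrom, Homotopy groups of the space of homeomorphisms on a 2-manifold, \emph{Illinois J. Math.} 10 (1966).

\bibitem[He]{Hej} D. A. Hejhal, Universal covering maps for variable regions, \emph{Math. Z.} 137 (1974).

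\bibitem[HOT]{HOT} L. C. Hoehn, L. G. Oversteegen and E. D. Tymchatyn, Extension of isotopies in the plane, \emph{Trans. Amer. Math. Soc.} 372 (2019).

\bibitem[J]{Jau} O. Jaulent, Existence d'un feuilletage positivement transverse à un homéomorphisme de surface, \emph{Ann. Inst. Fourier} 64 (2014). Numbering follows arXiv:1206.0213.

\bibitem[K]{Kne} H. Kneser, Die Deformationssätze der einfach zusammenhängenden Flächen, \emph{Math. Z.} 25 (1926).

\bibitem[LV]{LV} O. Lehto and K. I. Virtanen, Boundary behaviour and normal meromorphic functions, \emph{Acta Math.} 97 (1957).

\bibitem[OT]{OT} L. G. Oversteegen and E. D. Tymchatyn, Extending isotopies of planar continua, \emph{Ann. of Math.} 172 (2010).

\bibitem[P]{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem[S]{Slo} Z. S\l odkowski, Holomorphic motions and polynomial hulls, \emph{Proc. Amer. Math. Soc.} 111 (1991).

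\bibitem[T]{Tou} G. T. Toussaint, The relative neighbourhood graph of a finite planar set, \emph{Pattern Recognition} 12 (1980).

\bibitem[Y]{Yag} T. Yagasaki, Homotopy types of homeomorphism groups of noncompact 2-manifolds, \emph{Topology Appl.} 108 (2000).

\end{thebibliography}

\end{document}
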